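\documentclass[twoside,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Sums of squares up to deformation]
{Representations of ternary forms as sums of squares, up to deformation}
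\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Hilbert's theorem of 1888, a nonnegative ternary quartic is a sum of
three squares, and a generic one is so in eight inequivalent ways.
Recently it was shown that $d+1$ squares suffice for any ternary sum of
squares of degree $2d$. We determine what becomes of the number eight.
For $d\ge3$, any two representations by $d+1$ squares can be deformed
into each other, up to orthogonal equivalence. Moreover the space of
representations by $r\ge d+1$ squares is $(r-d-2)$-connected for
$d\ge2$. No genericity assumption is made. Both the number of squares
and the degree of connectivity are best possible.
\end{abstract}

\maketitle

\section*{Introduction}

Hilbert's paper \cite{H} of 1888 contains the theorem that three squares
of quadratic forms are enough to represent any nonnegative quartic
$f(x,y,z)$. The number of such representations was found much later.
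Powers, Reznick, Scheiderer and Sottile \cite{PRSS} proved that there
are eight, up to orthogonal equivalence, when the curve $f=0$ is
nonsingular. Scheiderer \cite{S1} counted them for all irreducible $f$.
Pfister and Scheiderer \cite{PS}, \cite{PS2} gave an elementary proof of
Hilbert's theorem. It also yields the generic count eight, and the count
four for a generic form with a real zero. Analogous generic counts on
varieties of minimal degree are in \cite{BPSV} and \cite{HS}.

The present article is about ternary sums of squares of any degree
$2d\ge4$. Here the existence question has just been settled. Leep had
shown that $d+2$ squares suffice, and Scheiderer that $d+1$ can be
necessary (see \cite{S2} for both). That $d+1$ squares suffice was
proved in \cite{S2} for $d=3$, by Blekherman, Dunbar and Sinn \cite{BDS}
for $d=4,5,6$, and by Zhu, Cui, Wei, Zou and Nie \cite{Z} for all $d$.

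We take up the counting question. For $d\ge3$ the representations by
$d+1$ squares come in continuous families, so the objects to be counted
are connected components. We know of no earlier result on their number.
(Complex varieties of representations by few squares are studied in
\cite{FOST}.) Let $R_r(f)$ be the space of tuples $(p_1,\dots,p_r)$ of
real forms with $f=\sum p_i^2$, and let $X_r(f)=R_r(f)/\OO(r)$. For
\emph{every} sum of squares $f$ of degree $2d\ge4$ and every $r\ge d+1$
we prove (Theorem \ref{main}):
\begin{itemize}
\item[(1)]
$X_r(f)$ is path connected, unless $(d,r)=(2,3)$.
\item[(2)]
$R_r(f)$ is $(r-d-2)$-connected.
\item[(3)]
If $d\ge3$ and $r\ge d+2$, the next homotopy group
$\pi_{r-d-1}(R_r(f))$ is cyclic.
\end{itemize}
So Hilbert's case is the only one in which $d+1$ squares leave room for
more than one deformation class. Statement (1) fails for all $2\le r\le
d$, and (2) cannot be improved for any pair $(d,r)$. We also explain
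where the numbers eight and four go. On a suitable open set of forms,
$X_{d+1}(f)$ is a product of $\binom{d+1}2$ spheres of dimension $d-2$,
and one factor collapses for each real zero that $f$ acquires.

The case $r=d+1$ of (2) says that $R_{d+1}(f)$ is nonempty. This is the
theorem of \cite{Z}, and our argument builds on ideas from that paper.
It runs as follows.
\begin{itemize}
\item[(a)]
We study the function $F(p)=\frac12\|\sum p_i^2-\tilde f\|^2$, with
$\tilde f$ close to $f$. Its local minima were investigated in
\cite{LYP} and \cite{BSVZ}, and were related to Gorenstein ideals in
\cite{BDS}. We show that $F$ is a Morse--Bott function for almost all
$\tilde f$.
\item[(b)]
The index of $F$ at a critical point is at least $rn-\ind(Q_p)$. Here
$n$ is the index of a Hankel form, and $Q_p$ is an auxiliary quadratic
form that was introduced in \cite{Z}.
\item[(c)]
An estimate $\ind(Q_p)\le\mu n$ is proved in \cite{Z}, where $\mu\le
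d+1$ is read off from the Gorenstein ideal. The case $\mu=d+1$ can be
avoided when only existence is at stake, but we have to face it. We
obtain $\ind(Q_p)\le2n$ in this case.
\item[(d)]
The estimate from \cite{Z} allows critical points of index one, and
these could join different components. We use a Chern class argument to
make the estimate strict, apart from one exceptional situation. This is
the decisive step for (1) and (3).
\item[(e)]
In the exceptional situation the $p_i$ are linearly dependent, and the
descending directions of $F$ are permuted by the orthogonal group.
\item[(f)]
A retraction onto $R_r(f)$ removes the genericity assumption.
\end{itemize}

Section \ref{sec:not} fixes notation, and Section \ref{sec:zeros}
contains the examples. The algebraic background is in Section
\ref{sec:func}. Steps (c) and (d) are carried out in Sections
\ref{sec:flat} and \ref{sec:gen}, and the Morse theory in Section
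\ref{sec:morse}. The results are collected in Section \ref{sec:summ}.
In contrast to \cite{PS}, we do not restrict ourselves to undergraduate
tools.


\section{The spaces $R_r(f)$ and $X_r(f)$}\label{sec:not}

\begin{lab}
Let $S=\R[x,y,z]=\bigoplus_jS_j$ and $d\ge2$. By $\Sigma_{2d}\subset
S_{2d}$ we denote the cone of sums of squares. The map
$$\Phi\colon S_d^r\to S_{2d},\qquad\Phi(p)=p_1^2+\cdots+p_r^2$$
is proper and $\OO(r)$-invariant. We put $R_r(f)=\Phi^{-1}(f)$ and
$X_r(f)=R_r(f)/\OO(r)$. Sending $p$ to $\sum p_i\otimes p_i$ identifies
$X_r(f)$ with the set of positive semidefinite (\emph{psd}) Gram tensors
of $f$ of rank $\le r$, see \cite{CLR}.
\end{lab}

\begin{lab}
A space is $k$-connected if it is nonempty and $\pi_j$ is trivial for
$0\le j\le k$. The \emph{index} $\ind(Q)$ of a real quadratic form, or
of a hermitian form, is the largest dimension of a negative definite
subspace. It is subadditive, and it does not increase under linear
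pull-back or under passage to a limit. A real form has the same index as
its hermitian extension. Complexification is indicated by a
subscript~$\C$.
\end{lab}


\section{The case where $f$ has many real zeros}\label{sec:zeros}

The examples in this section show that our results are sharp. The first
is an explicit version of \cite{S2}, Section~3, where general points are
used.

\begin{lab}\label{star}
Take $l_0,\dots,l_d\in S_1$, any three of them linearly independent. Let
$Z$ be the set of the $D=\binom{d+1}2$ points $l_i=l_j=0$, with
vanishing ideal $I(Z)$. Put
$$s_i=\prod_{k\ne i}l_k,\qquad s_{ij}=\prod_{k\ne i,j}l_k\quad(i<j).$$
Each $s_{ij}$ vanishes at all points of $Z$ except $l_i=l_j=0$. So $Z$
imposes independent conditions in degrees $\ge d-1$, and $\dim
I(Z)_d=d+1$.

The products $s_is_j$ ($i\le j$) are linearly independent. Indeed,
restriction to $l_i=0$ shows that $s_i^2$ cannot occur in a relation,
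and $s_is_j=l_0\cdots l_d\,s_{ij}$ for $i<j$. In particular
$s=(s_0,\dots,s_d)^t$ is a basis of $I(Z)_d$.

Let $f_0=\sum s_i^2$. Every representation of $f_0$ vanishes on $Z$, so
it has the form $Ms$ with a real matrix $M$, and $M^tM=1$. Hence
$R_r(f_0)$ is the Stiefel manifold of orthonormal $(d+1)$-frames in
$\R^r$.
\end{lab}

\begin{prop}\label{spheres}
Let $f\in S_{2d}$ be nonnegative and sufficiently close to $f_0$, and
let $k$ be the number of its zeros in $\PP^2(\R)$. Then $k\le D$, and
$X_{d+1}(f)$ is homeomorphic to $(\Sp^{d-2})^{D-k}$.
\end{prop}

\begin{proof}
We work in an affine chart containing $Z$. At $o\in Z$ the map
$s\colon\R^2\to\R^{d+1}$ vanishes and has injective differential, so
$f_0$ has a nondegenerate minimum there. Hence any $f$ near $f_0$ has a
unique local minimum $o(f)$ near $o$. Its value $m_o(f)$ is smooth in
$f$, with differential $h\mapsto h(o)$ at $f_0$. If $f$ is nonnegative,
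its real zeros are the $o(f)$ with $m_o(f)=0$. Choose a linear
projection $\pi\colon S_{2d}\to I(Z)_{2d}$. Then $\pi$ and the $m_o$ are
local coordinates at $f_0$.

Let $C$ be a complement of $I(Z)_d$ in $S_d$, and let
$$Y=\{Ms+e\colon M=M^t,\ e\in C^{d+1}\}.$$
By polar decomposition, a neighborhood of $s$ in $Y$ is mapped
homeomorphically to a neighborhood of its class in $S_d^{d+1}/\OO(d+1)$.
For $p\in Y$ near $s$ and $f=\Phi(p)$, the vector $p(o(f))$ is
orthogonal to both partial derivatives of $p$ at $o(f)$. Choose an
orthonormal basis of this normal space, smoothly in $p$, and let
$w_o(p)\in\R^{d-1}$ be the coordinates of $p(o(f))$. Then
$|w_o(p)|^2=m_o(\Phi(p))$.

We claim that $\pi\circ\Phi$ and the $w_o$ are local coordinates on $Y$
at $s$. Their number is correct, since $\dim S_{2d}=\binom{d+2}2+3D$ and
$\dim Y=\binom{d+2}2+(d+1)D$. Suppose that their differentials kill
$a\in Y$. Then $\sum s_ia_i=0$, and $a(o)$ lies in the image of $ds_o$
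for each $o\in Z$. Differentiating $\sum s_ia_i=0$ at $o$ shows that
$a(o)$ is also orthogonal to this image. So $a$ vanishes on $Z$, which
means $a=Ms$ with $M$ symmetric. Now $s^tMs=0$ forces $M=0$, and the
claim follows.

By properness, $X_{d+1}(f)$ lies in this coordinate neighborhood when
$f$ is close to $f_0$. It is defined there by $\pi\Phi(p)=\pi f$ and
$|w_o|^2=m_o(f)$ for $o\in Z$.
\end{proof}

For $d=2$ this gives $2^{3-k}$ points. With $k=0$ and $k=1$ these are
the numbers found in \cite{PS}.

\begin{prop}\label{discon}
For $2\le r\le d$ there is $f\in\Sigma_{2d}$ such that $X_r(f)$ has at
least two connected components.
\end{prop}

\begin{proof}
Since $X_r(z^2f)\cong X_r(f)$ we may assume $r=d$. For $d=2$ take
$f=(x^2+y^2)(x^2+4y^2)$. Factoring over $\C$ shows that $X_2(f)$ has two
points.

Let $d\ge3$, and use the notation of \ref{star}. Let $o$ be the point
$l_0=l_1=0$, and put $g=s_{01}$. The forms of degree $d$ that vanish on
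$Z\smallsetminus\{o\}$ make up the space
$$W=gS_1\oplus\R s_2\oplus\cdots\oplus\R s_d$$
of dimension $d+2$. The image of $\Sym^2W\to S_{2d}$ contains the
$\binom{d+2}2$ independent forms $s_is_j$, which are singular at $o$. It
also contains $g^2S_2$, which realizes every $1$-jet at $o$. So the
kernel has dimension $\le d-1$. It is therefore spanned by the relations
$(l_jg)s_j=(l_0g)(l_1g)$ for $2\le j\le d$.

Let $q=x^2+y^2+z^2$ and $f=qg^2+\sum_{j=2}^dc_j^2s_j^2$, with real
$c_j\ne0$. By what was just said, the Gram tensors of $f$ in $\Sym^2W$
are exactly those given by
\begin{gather*}
f=q_t\,g^2+\sum_{j=2}^d(c_js_j+t_jl_jg)^2,\\
q_t=q-2\Bigl(\sum_jc_jt_j\Bigr)l_0l_1-\sum_jt_j^2l_j^2,
\end{gather*}
where $t=(t_2,\dots,t_d)\in\R^{d-1}$. Such a tensor has rank
$d-1+\rk(q_t)$, and it is psd if and only if $q_t$ is. Thus $X_d(f)$ is
the set of $t$ for which $q_t=m^2$ with some $m\in S_1$.

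Now fix $l_0,l_1$, $l_2=x$ and $l_3=y$, and choose $l_4,\dots,l_d$
general within distance $\varepsilon$ of $y$. Put $c_3=-\varepsilon$ and
$c_j=\varepsilon$ for $j\ne3$. Both points $t=\pm(1,1,0,\dots,0)$ give
$q_t=z^2$. It suffices to show that $t_2$ has no zero on $X_d(f)$ for
small $\varepsilon>0$. Taking traces in $q_t=m^2$ bounds $t$ and $m$
uniformly as $\varepsilon\to0$. So a sequence of solutions with $t_2=0$
would lead to an identity $x^2+y^2+z^2=m^2+\gamma y^2$ with
$\gamma\in\R$. This is impossible, as the right hand side has rank
$\le2$.
\end{proof}


\section{Linear functionals and their ideals}\label{sec:func}

\begin{lab}\label{setup}
In Sections \ref{sec:func}--\ref{sec:gen} we fix a linear functional
$\ell\ne0$ on $S_{2d}$. For $0\le j\le2d$ put
$$I_j=I(\ell)_j=\{g\in S_j\colon\ell(gS_{2d-j})=0\},\qquad
A_j=S_j/I_j.$$
Then $S_1I_j\subset I_{j+1}$, and $\ell$ induces perfect pairings
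$A_j\times A_{2d-j}\to\R$. Let $n$ be the index of the nondegenerate
form $a\mapsto\ell(a^2)$ on $A_d$, and let
$$\mu=\dim I_d-\dim I_{d-1}=d+1-(\dim A_d-\dim A_{d-1}).$$
\end{lab}

\begin{lab}\label{phi}
The following construction is from \cite{Z}. Let $T$ be the space of
linear functionals on $S_{2d}$ that vanish on
$(I^2)_{2d}=\sum_jI_jI_{2d-j}$. For $\lambda\in T$ and $g\in I_j$ there
is a unique $\varphi_\lambda(g)\in A_j$ with
$$\lambda(gc)=\ell\bigl(\varphi_\lambda(g)\,c\bigr)\qquad
\text{for all }c\in S_{2d-j}.$$
It is bilinear in $(\lambda,g)$, and
$\varphi_\lambda(ug)=u\,\varphi_\lambda(g)$ for $u\in S_1$. Given $p\in
I_d^r$, we define a quadratic form on $T$ by
$$Q_p(\lambda)=\sum_{i=1}^r\ell\bigl(\varphi_\lambda(p_i)^2\bigr).$$
We need upper bounds for its index. Two cases have to be distinguished.
\end{lab}

\begin{dfn}
We call $\ell$ \emph{flat} if, after a real change of coordinates, both
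maps $A_{d-1}\to A_d\to A_{d+1}$ given by multiplication with $z$ are
bijective.
\end{dfn}

\begin{prop}\label{dicho}
If $\mu\ge d+1$ then $\ell$ is flat.
\end{prop}

This belongs to the theory of Gorenstein algebras of codimension three,
see \cite{IK}, Chapter~5. We include a direct proof. Its dimension count
also occurs in \cite{Z}, Remark 2.9.

\begin{lem}\label{binary}
Let $0\ne J\subset\R[x,y]_d$ be a subspace. Then $\dim(xJ+yJ)\ge\dim
J+1$. Equality implies $J=h\cdot\R[x,y]_e$ for some form $h$ and some
$e\ge0$.
\end{lem}

\begin{proof}
Let $J'=\{w\colon xw,\,yw\in J\}$. Then $xJ\cap yJ=xyJ'$, so
$\dim(xJ+yJ)=2\dim J-\dim J'$. The case $J'=0$ is clear. Otherwise
induction on $d$ gives $\dim J\ge\dim(xJ'+yJ')\ge\dim J'+1$, which
proves the inequality. In case of equality we get $J=xJ'+yJ'$ and
$J'=h\cdot\R[x,y]_{e-1}$.
\end{proof}

\begin{lem}\label{finite}
The forms in $I_{d+1}$ have only finitely many common zeros in
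$\PP^2(\C)$.
\end{lem}

\begin{proof}
Otherwise they vanish on the zero set of an irreducible complex form
$h$. For each zero $0\ne o\in\C^3$ of $h$, duality provides a complex
form $b_o\ne0$ of degree $d-1$ with $\ell(b_oc)=c(o)$ for all $c$ of
degree $d+1$. Let $k\ge0$ be maximal such that $h^k$ divides all $b_o$.
Write $b_o=h^kb'_o$ and $j=\deg b'_o$. For non-proportional zeros $o,o'$
of $h$ and any form $q$ of degree $d+1-j>0$ we have
$$b'_{o'}(o)\,q(o)=\ell(h^kb'_ob'_{o'}q)=b'_o(o')\,q(o').$$
Choosing $q$ with $q(o)=0\ne q(o')$ we find $b'_o(o')=0$. So $h$ divides
every $b'_o$, contradicting the choice of $k$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{dicho}]
We have $I_d\ne0$ and $\dim A_d\le\dim A_{d-1}=\dim A_{d+1}$. By Lemma
\ref{finite} we can choose coordinates such that the line $z=0$ contains
no common zero of $I_{d+1}$, and such that $I_d\not\subset zS_{d-1}$.
Let $J_j\subset\R[x,y]_j$ be the restriction of $I_j$ to this line.

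The maps $z\colon A_{d-1}\to A_d$ and $z\colon A_d\to A_{d+1}$ are
adjoint, so they have the same rank. Their cokernels are
$\R[x,y]_d/J_d$ and $\R[x,y]_{d+1}/J_{d+1}$. The second is thus at least
as large as the first, that is, $\dim J_{d+1}\le\dim J_d+1$. Lemma
\ref{binary} gives $J_d=h\cdot\R[x,y]_e$ and
$J_{d+1}=h\cdot\R[x,y]_{e+1}$. By the choice of the line, $h$ is
constant. So both maps are surjective. Being adjoint, they are
bijective.
\end{proof}


\section{Bounding the index, I: Case of a flat functional}
\label{sec:flat}

\begin{prop}\label{flatbound}
If $\ell$ is flat, then $\ind(Q_p)\le2n$ for all $p\in I_d^r$.
\end{prop}

The proof occupies this section. It starts with the commuting operators
known from the flat extension theorem of Curto and Fialkow \cite{CF}.

\begin{lab}
Define endomorphisms $X,Y$ of $A_d$ by $z\cdot Xa=xa$ and $z\cdot
Ya=ya$. For $b\in A_{d-1}$ we have $X(zb)=xb$ and $Y(zb)=yb$, hence
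$$z\cdot XY(zb)=xyb=z\cdot YX(zb).$$
So $X$ and $Y$ commute. They are self-adjoint for the pairing
$\ell(aa')$, since for example $\ell(X(zb)\cdot zb')=\ell(xzbb')$ is
symmetric in $b,b'$.

Thus $A_d$ is a module over the polynomial ring $P=\R[X,Y]$. For $c\in
S_d$, the class of $c$ is $c(X,Y,1)\cdot z^d$. We may therefore identify
$A_d$ with a finite algebra $B=P/\mathfrak a$ whose unit is $z^d$. By
self-adjointness the pairing becomes $(a,a')\mapsto\tau(aa')$, with the
product taken in $B$ and with a linear functional $\tau$. As the pairing
is nondegenerate, $B$ is Gorenstein.

Identify $S_d$ with the polynomials of degree $\le d$ in $P$. Then
$I_d=\mathfrak a\cap S_d$. Since $S_d=I_d+zS_{d-1}$, every polynomial is
congruent modulo $PI_d$ to one of degree $\le d$. Hence $\mathfrak
a=PI_d$.
\end{lab}

\begin{lem}\label{extend}
For $\lambda\in T$, the map $\varphi_\lambda\colon I_d\to B$ extends
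uniquely to a $P$-linear map $\mathfrak a\to B$.
\end{lem}

\begin{proof}
A linear relation $xw_1+yw_2+zw_3=0$ with $w_i\in I_d$ gives the same
relation between the $\varphi_\lambda(w_i)$ in $A_{d+1}$. Therefore
$X\varphi_\lambda(w_1)+Y\varphi_\lambda(w_2)+\varphi_\lambda(w_3)=0$.
Since relations over $P$ can be homogenized, it suffices to show that
the kernel of $S\otimes I_d\to S$ is generated by linear relations.

Restriction to $z=0$ maps $I_d$ onto $\R[x,y]_d$, and the relations
between the binary monomials of degree $d$ are generated by linear ones.
So the kernel of $\R[x,y]\otimes I_d\to\R[x,y]$ is generated by elements
whose coefficients have degree $\le1$. If $x\otimes w_1+y\otimes w_2$
lies in this kernel, then $xw_1+yw_2+zw_3=0$ for some $w_3\in S_d$. Here
$w_3\in I_d$, because $z$ is injective on $A_d$. Consequently any
relation in $S_m\otimes I_d$ with $m\ge2$ becomes divisible by $z$ after
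subtracting multiples of linear relations. Divide by $z$ and use
induction on $m$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{flatbound}]
By a theorem of Serre, a Gorenstein ideal of codimension two in a
regular local ring is generated by a regular sequence (\cite{E},
Corollary 21.20). So $\Hom_P(\mathfrak a,B)=\Hom_B(\mathfrak a/\mathfrak
a^2,B)$ is a free $B$-module of rank two. Let $\psi_1,\psi_2$ be a
basis, and let $N$ be the $2\times2$ matrix over $B$ with entries
$N_{jk}=\sum_i\psi_j(p_i)\psi_k(p_i)$. By Lemma \ref{extend}, $Q_p$ is a
pull-back of the form $c\mapsto\tau(c^tNc)$ on $B^2$.

For small $\varepsilon>0$ the matrix $N+\varepsilon1$ is invertible, and
its image in every real residue field of $B$ is positive definite.
Diagonalize it over each local factor of $B$. The diagonal entries are
units whose residues are squares, so they are squares. Therefore
$\tau(c^t(N+\varepsilon1)c)$ is isometric to
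$\tau(c_1^2)+\tau(c_2^2)$, which has index $2n$. Now let
$\varepsilon\to0$.
\end{proof}


\section{Bounding the index, II: The strict inequality}\label{sec:gen}

\begin{prop}\label{genbound}
Let $n\ge1$ and $p\in I_d^r$.
\begin{itemize}
\item[(a)]
$\ind(Q_p)\le\mu n$.
\item[(b)]
If $I_{d-1}\ne0$ then $\ind(Q_p)\le\mu n-1$.
\end{itemize}
\end{prop}

Part (a) is essentially \cite{Z}, Theorem 2.2, where it is derived from
the matrix Fej\'er--Riesz theorem. We reprove it in the form needed for
(b), by the classical device of replacing a linear factor by its
conjugate. The additional ingredient for (b) is the next lemma.

\begin{lem}\label{chern}
Let $n\ge1$. Every algebraic curve $\Gamma\subset\PP((S_1)_\C)$ contains
a point $[u]$ for which the real quadratic form $b\mapsto\ell(u\ol
u\,b^2)$ on $A_{d-1}$ has index $\le n-1$.
\end{lem}

\begin{proof}
The hermitian extension of this form is the pull-back of $\ell(a\ol a)$
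under $u\colon(A_{d-1})_\C\to(A_d)_\C$. So its index is always $\le n$.
Assume that it equals $n$ on all of $\Gamma$. We may take $\Gamma$
irreducible, and we pull all bundles back to its normalization.

Fix an inner product on $A_{d-1}$, and let $\mathcal N_u$ be the sum of
the negative eigenspaces of our form. Since the number of negative
eigenvalues is constant, the $\mathcal N_u$ constitute a real
topological vector bundle $\mathcal N$ of rank $n$. Write $A_d=A^+\oplus
A^-$, orthogonally for $\ell$, with $A^+$ positive and $A^-$ negative
definite. For $0\ne b\in(\mathcal N_u)_\C$ the vector $ub$ is negative,
so its component in $A^-_\C$ is nonzero. Sending $u\otimes b$ to this
component therefore trivializes the complex vector bundle $\mathcal
O(-1)\otimes\mathcal N_\C$. On the other hand $\mathcal N_\C$ is
isomorphic to its conjugate, and hence has degree zero. So $\mathcal
O(-1)\otimes\mathcal N_\C$ has degree $-n\deg\Gamma\ne0$, a
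contradiction.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{genbound}]
Extend $\varphi$ complex bilinearly. For $q\in(I_d)_\C$ consider the
hermitian form
$$h_q(\lambda)=\ell\bigl(\varphi_\lambda(q)\,
\ol{\varphi_\lambda(q)}\bigr)$$
on $T_\C$. It has index $\le n$, and $\sum h_{p_i}$ is the hermitian
extension of $Q_p$. For $u\in(S_1)_\C$ and $g\in(I_{d-1})_\C$ we have
\begin{equation}\label{flip}
h_{ug}(\lambda)=\ell\bigl(u\ol u\,\varphi_\lambda(g)\,
\ol{\varphi_\lambda(g)}\bigr)=h_{\ol ug}(\lambda).
\end{equation}

(a) Let $v=x+iy$. Define two hermitian norms on $(S_d)_\C$ for which the
monomials $v^a\ol v^bz^c$ are orthogonal, with $\|v^a\ol
v^bz^c\|_0^2=1$ and $\|v^a\ol v^bz^c\|_1^2=2^b$. Consider the tuples
$(q_1,\dots,q_m)$ in $(I_d)_\C$, of arbitrary length, with
$$\sum h_{q_j}=\sum h_{p_i},\qquad\sum\|q_j\|_0^2=\sum\|p_i\|_0^2.$$
Their hermitian Gram tensors $\sum q_j\otimes\ol q_j$ form a nonempty
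compact set, on which $\sum\|q_j\|_1^2$ is a linear function. Choose a
tuple that maximizes it, with $q_1,\dots,q_m$ linearly independent. Let
$W$ be their span.

We claim that $W\cap v(I_{d-1})_\C=0$. Otherwise a unitary change of the
tuple achieves $q_1=vg$ with $0\ne g\in(I_{d-1})_\C$. Replacing $q_1$ by
$\ol vg$ preserves $h_{q_1}$ and $\|q_1\|_0$, but doubles $\|q_1\|_1^2$.
This contradicts maximality. It follows that $m\le\mu$, and so
$\ind(Q_p)\le mn\le\mu n$.

(b) We may assume $m=\mu$. For $u\in(S_1)_\C$, multiplication by $u$ is
then a map
$$(I_{d-1})_\C\to(I_d)_\C/W$$
between spaces of the same positive dimension. Its determinant is
homogeneous of positive degree in $u$, so it vanishes on some curve
$\Gamma$. Choose $[u]\in\Gamma$ as in Lemma \ref{chern}. After a unitary
change of the tuple we have $q_1=ug$ with $g\in(I_{d-1})_\C$. By
\eqref{flip}, $\ind(h_{q_1})\le n-1$. Hence
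$\ind(Q_p)\le(n-1)+(\mu-1)n$.
\end{proof}


\section{Deforming representations}\label{sec:morse}

\begin{lab}\label{generic}
Identify $S_{2d}$ with its dual by an inner product. Decompose it into
finitely many semialgebraic smooth submanifolds $\Lambda$, such that all
numbers $\dim I(\ell)_j$ are constant for $\ell\in\Lambda$ (\cite{BCR},
Chapter~9). Over each $\Lambda$ the spaces $I(\ell)_j$ form smooth
vector bundles. In particular
$$C_{\Lambda,r}=\{(\ell,p)\colon\ell\in\Lambda,\ p\in I(\ell)_d^r\}$$
is a manifold. Define $\Psi\colon C_{\Lambda,r}\to S_{2d}$ by
$\Psi(\ell,p)=\Phi(p)-\ell$. We call $\tilde f\in S_{2d}$ \emph{generic}
if it is a regular value of $\Psi$ for all $\Lambda$ and all $r$. By
Sard's theorem, the generic forms are dense.
\end{lab}

\begin{lab}
Fix a generic $\tilde f$. The polynomial function
$$F(p)=\tfrac12\|\Phi(p)-\tilde f\|^2$$
on $S_d^r$ is proper and has finitely many critical values. Given $p$,
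put $\ell=\Phi(p)-\tilde f$. Then $dF_p(a)=2\ell(\sum p_ia_i)$. So $p$
is critical if and only if $p\in I(\ell)_d^r$, that is, if and only if
$(\ell,p)$ lies in one of the manifolds $\Psi^{-1}(\tilde f)$. The
Hessian at $p$ is
\begin{equation}\label{hess}
H(a,a')=4\Bigl\langle\sum p_ia_i,\sum p_ia_i'\Bigr\rangle
+2\ell\Bigl(\sum a_ia_i'\Bigr).
\end{equation}
\end{lab}

\begin{prop}\label{bott}
Let $p$ be a critical point of $F$ with $\ell\ne0$, and use the notation
of \ref{setup} and \ref{phi}.
\begin{itemize}
\item[(a)]
Near $p$ the critical set is a manifold, with tangent space $\ker H$ at
$p$.
\item[(b)]
$\ind(H)\ge rn-\ind(Q_p)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell\in\Lambda$. We first note that $T_\ell\Lambda\subset T$. To
see this, take a curve $\ell_t$ in $\Lambda$ through $\ell$ with
velocity $\lambda$, and let $g\in I_j$, $g'\in I_{2d-j}$. Extend $g$ to
a smooth family $g_t\in I(\ell_t)_j$. Differentiating $\ell_t(g_tg')=0$
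gives $\lambda(gg')=0$.

The differential of $\Psi$ at $(\ell,p)$ is surjective, and it maps the
fibre $I_d^r$ onto $\sum p_iI_d$. Therefore
$$\dim S_{2d}\le\dim T_\ell\Lambda+\dim\sum p_iI_d
\le\dim T+\dim(I^2)_{2d}=\dim S_{2d}.$$
We conclude that
\begin{equation}\label{conormal}
T_\ell\Lambda=T,\qquad\sum_ip_iI_d=(I^2)_{2d}.
\end{equation}
(The second identity plays a similar role in \cite{Z}, Remark 2.10.)

(a) The tangent space of $C_{\Lambda,r}$ at $(\ell,p)$ consists of the
pairs $(\lambda,a)\in T\times S_d^r$ with
\begin{equation}\label{tang}
\lambda(p_ic)+\ell(a_ic)=0\qquad(c\in S_d,\ 1\le i\le r).
\end{equation}
Indeed, tangent vectors satisfy these equations, and the solution space
has dimension $\le\dim T+r\dim I_d$. Now let $a\in\ker H$, and put
$\lambda=2\sum p_ia_i$. Then \eqref{tang} holds by \eqref{hess}. Taking
$c\in I_d$ and using \eqref{conormal} we get $\lambda\in T$. So
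$(\lambda,a)$ is tangent to $\Psi^{-1}(\tilde f)$.

Since $\Psi^{-1}(\tilde f)$ lies in the graph of $\Phi-\tilde f$, it
projects diffeomorphically to a submanifold of $S_d^r$. This submanifold
consists of critical points, and we have just seen that its tangent
space at $p$ is all of $\ker H$. By the implicit function theorem there
are no other critical points near $p$.

(b) The form $\beta(a,a')=\ell(\sum a_ia_i')$ on $A_d^r$ is
nondegenerate of index $rn$. Its restriction to
$$E=\bigl\{(\varphi_\lambda(p_1),\dots,\varphi_\lambda(p_r))\colon
\lambda\in T\bigr\}$$
has index $\iota=\ind(Q_p)$. Let $E_0=E\cap E^\perp$. The form induced
on $E^\perp/E_0$ has index $rn-\iota-\dim E_0$. Hence $E^\perp$ contains
a subspace $\ol L$ of dimension $rn-\iota$ on which $\beta$ is negative
semidefinite.

If $a\in S_d^r$ represents an element of $E^\perp$, then every
$\lambda\in T$ kills $\sum p_ia_i$. By \eqref{conormal} we can change
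the $a_i$ by elements of $I_d$ so that $\sum p_ia_i=0$. In this way $\ol
L$ lifts isomorphically to a space $L$ of syzygies of $p$. For $a\in L$
we have $H(a,\cdot)=2\beta(a,\cdot)$. So $H$ is negative semidefinite on
$L$, and $L\cap\ker H=0$. It follows that $L$ meets the sum of the
nonnegative eigenspaces of $H$ only in zero, whence $\ind(H)\ge\dim L$.
\end{proof}

\begin{lab}\label{sub}
For the rest of this section let $f\in\Sigma_{2d}$, let $r\ge d+1$, and
put $k=r-d$. Write $M_r(c)=\{p\in S_d^r\colon F(p)\le c\}$. We call $c$
\emph{admissible} if $c>\frac12\|f-\tilde f\|^2$, and if $c$ is a
regular value of $F$ both on $S_d^r$ and on $S_d^{d+1}$. For such $c$ we
have $R_r(f)\subset M_r(c)$.
\end{lab}

\begin{cor}\label{index}
Every critical point $p$ with $F(p)>\frac12\|f-\tilde f\|^2$ has index
$\ge k$. If $d\ge3$ and the index equals $k$, then $p_1,\dots,p_r$ span
a space of dimension $\le d$. In any case there is $b\in S_d$ with
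$\ell(b^2)<0$.
\end{cor}

\begin{proof}
We have $\ell(\Phi(p))=0$ and $\|\ell\|>\|f-\tilde f\|$, so
$$\ell(f)=\langle\ell,f-\Phi(p)\rangle
=\langle\ell,f-\tilde f\rangle-\|\ell\|^2<0.$$
Since $f$ is a sum of squares, this gives $n\ge1$. We now use Prop.\
\ref{bott}(b). If $\ell$ is flat, the index is at least $(r-2)n$ by
Prop.\ \ref{flatbound}. This is $\ge k$, and it is $>k$ for $d\ge3$.
Otherwise $\mu\le d$ by Prop.\ \ref{dicho}, and the index is at least
$(r-\mu)n\ge k$ by Prop.\ \ref{genbound}(a). By \ref{genbound}(b),
equality forces $I_{d-1}=0$. Then the $p_i$ lie in the space $I_d$ of
dimension $\mu\le d$.
\end{proof}

\begin{lab}\label{cells}
By Prop.\ \ref{bott}(a), Bott's theorem \cite{Bo} applies to $F$. When
$c$ passes a positive critical value, $M_r(c)$ changes up to homotopy by
attaching the negative disk bundles of the connected critical manifolds
on that level. Give such a manifold a cell structure whose only vertex
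is a point $p$ of our choice. If the index is $\nu$, we then attach one
cell of dimension $\nu$, and otherwise cells of higher dimension. The
$\nu$-cell is attached along a small sphere around $p$ in a maximal
negative definite subspace of $H$. For large $c$, the set $M_r(c)$ is a
deformation retract of $S_d^r$, hence is contractible.

For $p\in S_d^{d+1}$ we define
$$\sigma_p\colon\Sp^{k-1}\to R_r(\Phi(p)),\qquad
v\mapsto(p_1,\dots,p_d,\,v_1p_{d+1},\dots,v_kp_{d+1}).$$
\end{lab}

\begin{prop}\label{sublevel}
Let $c$ be admissible.
\begin{itemize}
\item[(a)]
$M_r(c)$ is $(k-2)$-connected.
\item[(b)]
If $d\ge3$, then $\OO(d+1)$ acts transitively on the set of path
components of $M_{d+1}(c)$.
\item[(c)]
If $d\ge3$, $k\ge2$ and $q\in R_{d+1}(f)$, then $\sigma_q$ generates
$\pi_{k-1}(M_r(c))$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \ref{index} and \ref{cells}, $M_r(c)$ becomes contractible after
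attaching cells of dimension $\ge k$.

(b) Let $r=d+1$. No component is born as $c$ increases, and components
can merge only through critical points $p$ of index one. For such $p$,
Cor.\ \ref{index} gives a unit vector $v\in\R^{d+1}$ with $\sum
v_ip_i=0$, and a form $b$ with $\ell(b^2)<0$. The Hessian is negative on
$vb=(v_ib)_i$. So the $1$-cell is attached at the two points
$p\pm\varepsilon vb$. These are exchanged by the reflection in
$v^\perp$. Thus only components in the same $\OO(d+1)$-orbit are joined,
and the number of orbits is independent of $c$. For large $c$ it is one.

(c) Consider a connected critical manifold of index $k$ above the level
$c$. It is stable under $\SO(r)$. By Cor.\ \ref{index} it therefore
contains a point $(p_1,\dots,p_d,0,\dots,0)$. If $\ell(b^2)<0$, the
Hessian there is negative definite on the $k$-dimensional space
$\{0\}^d\times(\R b)^k$. So the $k$-cell is attached along
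$\sigma_{p'}$, where $p'=(p_1,\dots,p_d,\varepsilon b)$.

Let $c'\ge c$ be admissible and just below the critical value. By (b),
and since $\SO(d+1)$ is connected, a path in $M_{d+1}(c')$ joins $p'$ to
one of the points $(q_1,\dots,q_d,\pm q_{d+1})$. So $\sigma_{p'}$ is
homotopic in $M_r(c')$ to $v\mapsto\sigma_q(\pm v)$.

Now attach one $k$-cell $e$ to $M_r(c)$ along $\sigma_q$. Then all later
$k$-cells have null-homotopic attaching maps. Hence the group
$\pi_{k-1}(M_r(c')\cup e)$ is the same for all admissible $c'\ge c$. For
large $c'$ it is $\pi_{k-1}(\Sp^k)=0$. If $k\ge3$, then $M_r(c)$ is
simply connected and the assertion follows. If $k=2$, we find that
$\sigma_q$ generates $\pi_1(M_r(c))$ as a normal subgroup. But
$\sigma_q$ is an orbit of an action of the circle $\SO(2)$ on $M_r(c)$,
so its class is central.
\end{proof}


\section{Summary and complements}\label{sec:summ}

It remains to pass from the sets $M_r(c)$ to the fibre over $f$ itself.

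\begin{thm}\label{main}
Let $f\in\R[x,y,z]$ be any sum of squares of forms of degree $d\ge2$,
and let $r\ge d+1$.
\begin{itemize}
\item[(a)]
If $(d,r)\ne(2,3)$ then $X_r(f)$ is path connected. In particular, for
$d\ge3$, the form $f$ has exactly one representation as a sum of $d+1$
squares up to deformation and orthogonal equivalence.
\item[(b)]
$R_r(f)$ is $(r-d-2)$-connected.
\item[(c)]
If $d\ge3$ and $r\ge d+2$ then $\pi_{r-d-1}(R_r(f))$ is cyclic. It is
generated by $\sigma_q$, for any $q\in R_{d+1}(f)$.
\end{itemize}
\end{thm}

\begin{proof}
The set $R_r(f)$ is compact and semialgebraic. By triangulation
(\cite{BCR}, Chapter~9) it is a retract of an open neighborhood $U$ in
$S_d^r$. (Should it be empty, take $U$ empty.) Since $\Phi$ is proper,
$U$ contains the preimage of a ball around $f$. Choose a generic $\tilde
f$ close to $f$, and a small admissible $c$. Then $R_r(f)\subset
M_r(c)\subset U$, so $R_r(f)$ is a retract of $M_r(c)$.

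Assertions (b) and (c) now follow from Prop.\ \ref{sublevel}(a) and (c).
For $r\ge d+2$, (a) follows from (b). Finally let $r=d+1$, $d\ge3$ and
$p,q\in R_r(f)$. By Prop.\ \ref{sublevel}(b), a path in $M_r(c)$ joins
$p$ to a point in the $\OO(r)$-orbit of $q$. The retraction carries it
to a path in $R_r(f)$ with the same end points.
\end{proof}

Together with Propositions \ref{spheres} and \ref{discon}, this decides
the uniqueness question for every number of squares:

\begin{cor}
Let $d,r\ge2$. The following are equivalent:
\begin{itemize}
\item[(i)]
$X_r(f)$ has at most one connected component, for every ternary form $f$
of degree $2d$;
\item[(ii)]
$r\ge\max\{4,\,d+1\}$.\qed
\end{itemize}
\end{cor}

\begin{rems}
1.\
Part (b) of the theorem is sharp for every pair $(d,r)$. By \ref{star},
$R_r(f_0)$ is the Stiefel manifold $\OO(r)/\OO(r-d-1)$. It has two
components for $r=d+1$. For $r\ge d+2$ its group $\pi_{r-d-1}$ is
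$\mathbb Z$ or $\mathbb Z/2$.
\smallskip

2.\
For $d\ge3$, the number of inequivalent representations of
$f\in\Sigma_{2d}$ by $d+1$ squares is either one or infinite. Finite
numbers like four or eight occur for quartics only.
\end{rems}

\begin{lab}
We add a word on the excluded case $(d,r)=(2,3)$. Here Hilbert's
covering argument shows that the generic count is an upper bound:
\emph{for every nonnegative quartic $f$, the space $X_3(f)$ has at most
eight components.}

Let $\Omega$ be the set of nonsingular positive definite quartics. If
$\Phi(p)\in\Omega$, the conics $p_1,p_2,p_3$ have no common zero. So
they form a regular sequence, and $\sum p_iS_2=S_4$. Counting dimensions
we see that $\Phi^{-1}(\Omega)/\OO(3)\to\Omega$ is a proper local
diffeomorphism, hence a finite covering. A singular positive definite
quartic has two conjugate singular points, which is a condition of
codimension two. Hence $\Omega$ is connected, and so is its intersection
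with any open ball $K$ around $f$. By Prop.\ \ref{spheres} the covering
has degree eight.

Suppose that $X_3(f)$ has $m$ components. For small $K$, the space
$\Phi^{-1}(K)/\OO(3)$ is a disjoint union of $m$ nonempty open sets.
Each of them has points over $\Omega$, since $\Phi^{-1}(\Omega)$ is
dense in $S_2^3$. So each contains at least one sheet over
$K\cap\Omega$, and $m\le8$.
\end{lab}

\begin{rem}
For irreducible quartics the exact number is given in \cite{S1}. We have
not worked it out for reducible ones. Nor have we determined the higher
connectivity of the quotients $X_r(f)$.
\end{rem}


\end{document}
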